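\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\e{{\mathrm e}}
\def\eps{\varepsilon}
\def\dif{{\mathrm d}}
\def\mR{{\mathbb R}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mK{{\mathbb K}}
\def\sL{{\mathscr L}}
\def\sG{{\mathscr G}}
\def\sF{{\mathscr F}}
\def\cC{{\mathcal C}}
\def\cM{{\mathcal M}}
\allowdisplaybreaks

\begin{document}

\title[Sharp conditions on the jump intensity]{Sharp conditions on the jump intensity for singular SDEs with critical L\'evy type generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the SDE obtained by thinning a Poisson measure of Cauchy type at a state-dependent intensity $\sigma(x,z)$, with a $\frac12$-H\"older drift. Earlier uniqueness theorems rely on an $L^1$-Lipschitz condition that no non-constant intensity $\sigma=a(x)$ satisfies. We prove strong well-posedness when $\sigma$ has an Osgood modulus of continuity in $x$, and also when $d\geq2$ and $|\nabla_x\sigma|$ is dominated by a function in $L^d$. Both conditions are optimal: pathwise uniqueness can fail for every modulus that is not Osgood, and for $L^p$ with any $p<d$. We also find the exact condition on the modulus for the model operator $a(x)\Delta^{1/2}$. It is Osgood's condition if $d\geq2$, and is weaker by a logarithm if $d=1$.

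\bigskip
\noindent{\bf Keywords and Phrases:} Non-local operator, pathwise uniqueness, Osgood condition, critical Sobolev space, singular SDEs
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the non-local operator
\begin{align}\label{LL}
\sL f(x):=\frac12\int_{\mR^d}\delta_f(x;z)\sigma(x,z)\nu(\dif z)+b(x)\cdot\nabla f(x),
\end{align}
where $\delta_f(x;z):=f(x+z)+f(x-z)-2f(x)$. Throughout, $\nu(\dif z)=\bar\kappa(z)|z|^{-d-1}\dif z$, where $\bar\kappa$ is even, Borel and lies between two positive constants. The intensity $\sigma$ is Borel and satisfies
\begin{align}\label{ell}
0<\kappa_0\leq\sigma(x,z)\leq\kappa_1,\qquad\sigma(x,z)=\sigma(x,-z).
\end{align}
The two terms of $\sL$ are both of order one, and the model example is $a(x)\Delta^{1/2}+b\cdot\nabla$. Let $N$ be a Poisson random measure with intensity $\nu(\dif z)\dif\zeta\dif t$ on $\mR^d\times\mR_+\times\mR_+$, and let $\tilde N$ be its compensated version. Accepting a proposed jump when its mark $\zeta$ lies below $\sigma$ leads to an equation with generator $\sL$:
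\begin{align}\label{sde}
\dif X_t=b(X_t)\dif t&+\int_0^\infty\!\!\int_{|z|\leq1}1_{[0,\sigma(X_{t-},z)]}(\zeta)\,z\,\tilde N(\dif z,\dif\zeta,\dif t)\nonumber\\
&+\int_0^\infty\!\!\int_{|z|>1}1_{[0,\sigma(X_{t-},z)]}(\zeta)\,z\,N(\dif z,\dif\zeta,\dif t).
\end{align}
We call \eqref{sde} \emph{strongly well-posed} if, for every starting point, it has a strong solution and pathwise uniqueness holds among all solutions.

Xie \cite[Theorem 1.2]{X} proved strong well-posedness when $b$ and $\sigma(\cdot,z)$ are H\"older continuous of order greater than $\frac12$ and, for a function $h$ of Kato type and almost all $x,y$,
\begin{align}\label{old}
\int_{\mR^d}|\sigma(x,z)-\sigma(y,z)|\,(|z|\wedge1)\nu(\dif z)\leq|x-y|\big(h(x)+h(y)\big).
\end{align}
This extends an $L^1$-Lipschitz condition of Kurtz \cite{Ku2}. Conditions of the same kind are used in \cite{BGR} and, for stable indices $\alpha\in(1,2)$, in \cite{XX}. But $\int(|z|\wedge1)\nu(\dif z)=\infty$, so \eqref{old} excludes every non-constant $\sigma=a(x)$, however smooth. Our aim is to determine how much regularity of $\sigma$ is really needed.

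Write $\sigma_x:=\sigma(x,\cdot)$, and for a function $k$ of the jump variable put
$$
\|k\|_*:=\sup_{0<R\leq1}\int_{\mR^d}|k(z)|\Big(R\wedge\frac{|z|^2}{R}\Big)\nu(\dif z).
$$
This norm is at most $C\|k\|_\infty$, and also at most $\int|k|(|z|\wedge1)\dif\nu$. A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,1]$ that vanishes only at $0$. It is \emph{Osgood} if $\int_0^1\dif r/\omega(r)=\infty$. Set $\Gamma(y):=|y|^{1-d}$ if $d\geq2$ and $\Gamma(y):=\log(\e/|y|)$ if $d=1$, and define
$$
\mK:=\Big\{h:\mR^d\to[0,\infty]\ \text{Borel}:\ \sup_x\int_{|y|\leq1}h(x+y)\Gamma(y)\dif y<\infty\Big\}.
$$
In place of \eqref{old} we shall use
\begin{align}\label{H}
\|\sigma_x-\sigma_y\|_*\leq\omega(|x-y|)\big(h(x)+h(y)\big),\qquad 0<|x-y|\leq1.
\end{align}
A locally integrable function is \emph{precisely represented} if it equals the limit of its averages over $B(x,r)$, $r\downarrow0$, at every $x$ where this limit exists. Continuous functions have this property.

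\begin{theorem}\label{main1}
Assume \eqref{ell} and $b\in C_b^{1/2}(\mR^d)$. Then \eqref{sde} is strongly well-posed under any one of the following conditions.
\begin{enumerate}
\item[{\bf(O)}] $\|\sigma_x-\sigma_y\|_*\leq\omega(|x-y|)$ for $|x-y|\leq1$, with an Osgood modulus $\omega$.
\item[{\bf(S)}] $d\geq2$, each $\sigma(\cdot,z)$ is a precisely represented $W^{1,1}_{loc}$ function, and $|\nabla_x\sigma(\cdot,z)|\leq g$ a.e. for one function $g\in L^d+L^\infty$.
\item[{\bf(K)}] $\|\sigma_x-\sigma_y\|_\infty\leq C|x-y|^\beta$ for some $\beta>0$, and \eqref{H} holds with an Osgood modulus $\omega$ and $h\in\mK$.
\end{enumerate}
\end{theorem}

No H\"older or Dini condition is imposed in (O), and $\sigma$ may be discontinuous in (S). Neither condition can be relaxed, even without drift.

\begin{theorem}\label{main2}
Let $b=0$. In each of the following classes there is a $\sigma$, even in $z$ and with $1\leq\sigma\leq3$, for which pathwise uniqueness fails for solutions starting at $0$.
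\begin{enumerate}[(i)]
\item $d\geq1$ and $\|\sigma_x-\sigma_y\|_\infty\leq\omega(|x-y|)$ for $|x-y|\leq1$, where $\omega$ is any given modulus that is not Osgood.
\item $d\geq2$, $\sigma$ is $\beta$-H\"older in $x$ uniformly in $z$, and $|\nabla_x\sigma(\cdot,z)|\leq g\in L^p$, where $\beta\in(0,1)$ and $p\in[1,d)$ are given.
\end{enumerate}
\end{theorem}

Thus a modulus guarantees strong well-posedness if and only if it is Osgood. For $d\geq2$, an $L^p$ bound on the gradient guarantees it if and only if $p\geq d$. The examples in Theorem \ref{main2} depend on $z$. For the model operator the answer is as follows.

\begin{theorem}\label{main3}
Let $\bar\kappa\equiv1$, $b=0$, and let $\omega$ be a modulus. Consider all intensities $\sigma(x,z)=a(x)$ that lie between two positive constants and satisfy $|a(x)-a(y)|\leq\omega(|x-y|)$ for $|x-y|\leq1$. Pathwise uniqueness holds for all of them if and only if
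\begin{align}\label{model}
\int_0^1\frac{\dif r}{\omega(r)}=\infty\quad(d\geq2),\qquad\int_0^1\frac{\log(\e/r)}{\omega(r)}\dif r=\infty\quad(d=1).
\end{align}
\end{theorem}

If $\omega(r)=r\log^\gamma(1/r)$ near $0$, the condition is therefore $\gamma\leq1$, except for the one-dimensional model operator, where it is $\gamma\leq2$.

\begin{remark}
Case (K) contains the well-posedness theorem of \cite{X}. It lowers the H\"older exponent of $\sigma$ from $\beta>\frac12$ to $\beta>0$, admits the endpoint $\frac12$ for $b$, and weakens \eqref{old}. Indeed, if $\sigma$ is H\"older continuous, averaging \eqref{old} over small balls gives \eqref{H} everywhere with $\omega(r)=r$, after changing $h$ on a null set. For $d\geq2$ the Kato class of \cite{X} is $\mK$. For $d=1$ it consists of the uniformly locally integrable functions. In that case $h/\log(\e+h)\in\mK$, as one sees by separating the region where $h(x+y)\leq|y|^{-1/2}$, and \eqref{log} below gives \eqref{H} with $\omega(r)=r\log(\e/r)$.
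\end{remark}

Let us place these results among earlier work. For $d=1$ and stable index $\alpha<1$, Fournier \cite{F} proved pathwise uniqueness for a thinned equation with $\alpha$-H\"older intensity; the index $1$ is excluded there. H\"older drifts of order greater than $1-\alpha/2$ were treated by Priola \cite{P} for additive noise, and by Chen, Zhang and Zhao \cite{CZZ} for Lipschitz multiplicative noise. In those equations two solutions always jump together, which is not so in \eqref{sde}. Counterexamples for $\dif X=a(X_-)\dif L$ are due to Bass, Burdzy and Chen \cite{BBC}. Case (S) is an analogue of Krylov's theorem \cite{Kr} on It\^o equations with diffusion coefficient in $W^{1,d}$. We know of no earlier necessary condition for pathwise uniqueness of \eqref{sde} under \eqref{ell}. Two questions are not settled here: whether the drift exponent $\frac12$ is optimal, and the case $d=p=1$ of the Sobolev scale. The case $d=1<p$ falls under (K).

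As in \cite{X}, we remove the drift by a transformation of Zvonkin type. The exact solution of the resolvent equation inherits the roughness of $\sigma$, so we construct an approximate one instead, one frequency at a time. It lies in $C^{3/2}$ for every measurable $\sigma$. Its form is borrowed from the paracontrolled ansatz of \cite{GIP}. We then replace the $L^1$-estimate of \cite{Ku2,X} by an estimate of the probability that two solutions are a given distance apart. For the Krylov estimates we test the occupation measure against frozen heat kernels, in the manner of Bass and Perkins \cite{BP}.

Section 2 constructs the transformation, Section 3 proves Theorem \ref{main1}, and Section 4 proves Theorems \ref{main2} and \ref{main3}. The letters $c,C$ denote positive constants that may change from line to line.

\section{An approximate corrector for the operator $\sL$}

\subsection{Preliminaries}
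For an even function $k$ and $v\in\mR^d$, set
$$
\sL^{k,v}f(x):=\frac12\int\delta_f(x;z)k(z)\nu(\dif z)+v\cdot\nabla f(x).
$$
Write $\sL^k:=\sL^{k,0}$ and $\sL_y:=\sL^{\sigma_y,b(y)}$, so that $\sL f(x)=\sL_xf(x)$. For $0<R\leq1$ we have
\begin{align}\label{star}
\int|k|\Big(1\wedge\frac{|z|^2}{R^2}\Big)\dif\nu\leq\frac{\|k\|_*}{R},\qquad\int|k|\big(1\wedge|z|^{3/2}\big)\dif\nu\leq C\|k\|_*.
\end{align}
The second bound follows from $1\wedge|z|^{3/2}\leq C\sum_{j\geq0}2^{-j/2}(2^{-j}\wedge2^j|z|^2)$.

Every modulus satisfies $\omega(s)\leq(1+s/r)\omega(r)$. The sequence $2^{-n}/\omega(2^{-n})$ is non-increasing, and its sum diverges exactly when $\omega$ is Osgood. By Cauchy's condensation test, the minimum of such a divergent sequence and $1/(n+1)$ still has divergent sum. Hence $\omega(r)+r\log(\e/r)$ is Osgood whenever $\omega$ is. In \eqref{H} we may therefore assume that
\begin{align}\label{wlog}
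\omega(r)\geq r\log(\e/r),\qquad h\geq1.
\end{align}
The function $s/\log(\e+s)$ is increasing and subadditive. Separating the cases $s\leq1/r$ and $s>1/r$, we get
\begin{align}\label{log}
1\wedge rs\leq C\,r\log(\e/r)\,\frac{s}{\log(\e+s)},\qquad0<r\leq1,\ s\geq0.
\end{align}

For $j\geq1$, let $E_j$ be the space of bounded continuous $f:\mR^d\to\mR^d$ whose Fourier transform is supported in $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$, with the supremum norm. Bernstein's inequality gives $\|\nabla^nf\|_\infty\leq C_n2^{jn}\|f\|_\infty$ on $E_j$. Let $P_t$ denote the Poisson kernel.

\begin{lemma}\label{inv}
The operator $\sL^{k,v}$ acts on $E_j$ with norm at most $C2^j(\|k\|_*+|v|)$. If $\kappa_0\leq k\leq\kappa_1$, it is invertible, and its inverse has norm at most $C2^{-j}$.
\end{lemma}

\begin{proof}
The first claim follows from Bernstein's inequality and \eqref{star}. If $k\geq\kappa_0$, the L\'evy measure $k\nu$ dominates a multiple of $|z|^{-d-1}\dif z$. So $\exp(t\sL^{k,v})$ is convolution with $P_{ct}$, followed by convolution with a probability measure. Every $f\in E_j$ equals $\Delta\tilde f$ with $\|\tilde f\|_\infty\leq C2^{-2j}\|f\|_\infty$, and $\|\Delta P_t\|_1\leq Ct^{-2}$. The semigroup thus has norm at most $C(1+2^jt)^{-2}$ on $E_j$. Now integrate in $t$.
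\end{proof}

\subsection{Construction and estimates of the corrector}
For vector-valued $u$, we write $\nabla u$ for the Jacobian matrix.

\begin{theorem}\label{corr}
Assume \eqref{ell} and $b\in C^{1/2}_b$. There is $u\in C_b^{3/2}(\mR^d;\mR^d)$ with $\|\nabla u\|_\infty\leq\frac12$ and the following property. Put $\Phi(x):=x+u(x)$ and $\sL\Phi:=b+\sL u$. If \eqref{H} and \eqref{wlog} hold, then
\begin{align}\label{rem}
|\sL\Phi(x)-\sL\Phi(y)|\leq C\omega(|x-y|)\big(H(x)+H(y)\big),\qquad0<|x-y|\leq1,
\end{align}
where $H(x):=h(x)+\int h(x+w)\mathfrak m(\dif w)$ for a finite measure $\mathfrak m$.
\end{theorem}

\begin{proof}
\emph{Step 1: construction.} Let $b=\sum_{j\geq0}b_j$ be the Littlewood--Paley decomposition, so that $b_j\in E_j$ for $j\geq1$ and $\|b_j\|_\infty\leq C2^{-j/2}$. Consider triples $\pi=(k,v,M)$, where $k$ is even, $v$ is a vector and $M$ is a matrix. Give them the norm $\|\pi\|:=\|k\|_*+|v|+|M|$. On the bounded convex set
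$$
\cC:=\{\pi:\ \kappa_0\leq k\leq\kappa_1,\ |v|\leq\|b\|_\infty,\ |M|\leq2\}
$$
define $U_j(\pi):=-(\sL^{k,v})^{-1}(Mb_j)\in E_j$. The operator $2^{-j}\sL^{k,v}$ is linear in $\pi$. By Lemma \ref{inv}, $U_j$ is therefore smooth, and its differential of each order $n\geq0$ is bounded on $\cC$ by $C_n2^{-3j/2}$.

Let $\eta_j\geq0$ be a standard mollifier supported in $B(0,2^{-j})$, and put
$$
\tilde u_j(y):=U_j\big((\sigma*\eta_j)_y,(b*\eta_j)(y),I\big)(y),
$$
with convolutions taken in the space variable. The chain rule and Bernstein's inequality give $\|\nabla^n\tilde u_j\|_\infty\leq C_n2^{j(n-3/2)}$. Consider the affine map
$$
u\longmapsto\sum_{j\geq J}\big((I+\nabla u)*\eta_j\big)\tilde u_j
$$
on $C^1_b$. Its value at $0$ and its linear part both have norm at most $C2^{-J/2}$. Fix $J\geq1$ so large that it has a fixed point $u$ with $\|\nabla u\|_\infty\leq\frac12$.

Set $\pi(y):=(\sigma_y,b(y),\nabla\Phi(y))\in\cC$ and $\pi^j:=\pi*\eta_j$. Then
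\begin{align}\label{uj}
u=\sum_{j\geq J}u_j,\qquad u_j(y)=U_j(\pi^j(y))(y),\qquad\|\nabla^nu_j\|_\infty\leq C_n2^{j(n-3/2)}.
\end{align}
In particular, $u\in C_b^{3/2}$.

\emph{Step 2: the error at one frequency.} Define
\begin{align*}
e_j(x,y)&:=\sL_xu_j(y)+\nabla\Phi(x)b_j(y),\\
\eps_j(x)&:=\int\|\pi(x+w)-\pi(x)\|\,2^{jd}(1+2^j|w|)^{-d-1}\dif w.
\end{align*}
We claim that
\begin{align}\label{ej}
|e_j(x,y)|+2^{-j}|\nabla_ye_j(x,y)|\leq C2^{-j/2}\eps_j(x)\qquad\text{if }|y-x|\leq2^{-j}.
\end{align}
Fix $x$ and put $\phi:=u_j-U_j(\pi(x))$. Then $e_j(x,\cdot)=\sL_x\phi$. The function
$$
a(y):=2^{jd}\int_{B(y,2^{-j})}\|\pi(w)-\pi(x)\|\dif w
$$
is bounded, and $\|\nabla_y^l(\pi^j(y)-\pi(x))\|\leq C_l2^{jl}a(y)$ for all $l\geq0$. Since $\phi(y)=[U_j(\pi^j(y))-U_j(\pi(x))](y)$, the chain rule gives
$$
|\nabla^n\phi(y)|\leq C2^{j(n-3/2)}a(y),\qquad 0\leq n\leq3.
$$
For $|y-x|\leq2^{-j}$ we also have, by Fubini's theorem,
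$$
\sup_{|z|\leq2^{-j}}a(y+z)+2^{-j}\int_{|z|>2^{-j}}a(y+z)\nu(\dif z)\leq C\eps_j(x).
$$
Splitting the integrals in $\sL_x\phi$ and $\sL_x\nabla\phi$ at $|z|=2^{-j}$ proves \eqref{ej}.

\emph{Step 3: summation.} Put $b^\sharp:=\sum_{j\geq J}b_j$ and $T:=(\nabla u)b^\sharp$. The function $b-b^\sharp$ is Lipschitz, and
\begin{align}\label{dec}
\sL\Phi(x)=\sum_{j\geq J}e_j(x,x)-T(x)+(b-b^\sharp)(x).
\end{align}
Let $r:=|x-y|\in(2^{-n-1},2^{-n}]$ with $n\geq0$. Since $\nabla u$ and $b^\sharp$ are in $C_b^{1/2}$,
$$
T(x)-T(y)=\nabla u(y)\big(b(x)-b(y)\big)+\big(\nabla\Phi(x)-\nabla\Phi(y)\big)b^\sharp(y)+O(r).
$$
On the other hand,
\begin{align*}
e_j(x,y)-e_j(y,y)&=\sL^{\sigma_x-\sigma_y}u_j(y)+\nabla u_j(y)\big(b(x)-b(y)\big)\\
&\quad+\big(\nabla\Phi(x)-\nabla\Phi(y)\big)b_j(y).
\end{align*}
The first term is $O(2^{-j/2}\|\sigma_x-\sigma_y\|_*)$ by \eqref{star} and \eqref{uj}. The tails over $j>n$ of the series $\sum\nabla u_j$ and $\sum b_j$ are $O(r^{1/2})$. Hence
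$$
\sum_{J\leq j\leq n}\big(e_j(x,y)-e_j(y,y)\big)=T(x)-T(y)+O\big(r+\|\sigma_x-\sigma_y\|_*\big).
$$
This cancels the contribution of $T$ in \eqref{dec}. Apply \eqref{ej} to $e_j(x,x)-e_j(x,y)$ when $j\leq n$, and to $e_j(x,x)$ and $e_j(y,y)$ separately when $j>n$. We obtain
\begin{align*}
|\sL\Phi(x)-\sL\Phi(y)|&\leq C\big(r+\|\sigma_x-\sigma_y\|_*\big)\\
&\quad+C\sum_{j\geq J}2^{-j/2}(1\wedge2^jr)\big(\eps_j(x)+\eps_j(y)\big).
\end{align*}
By \eqref{H},
$$
\|\pi(x+w)-\pi(x)\|\leq C|w|^{1/2}+\omega(|w|)\big(h(x)+h(x+w)\big)1_{\{|w|\leq1\}}.
$$
The first term contributes at most $C\sum_j2^{-j}(1\wedge2^jr)\leq Cr\log(\e/r)$ to the last sum. For the second we use $(1\wedge2^jr)\omega(|w|)\leq(1+2^j|w|)\omega(r)$. This gives \eqref{rem} with
$$
\mathfrak m(\dif w):=1_{\{|w|\leq1\}}\sum_{j\geq J}2^{-j/2}2^{jd}(1+2^j|w|)^{-d}\dif w,
$$
whose mass is at most $C\sum_jj2^{-j/2}<\infty$.
\end{proof}

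\section{Strong solutions}

In this section \eqref{ell} holds and $b\in C_b^{1/2}$. A pair $(X,Y)$ of solutions driven by the same $N$ has generator
\begin{align}\label{G}
\sG F(x,y)&=b(x)\cdot\nabla_xF+b(y)\cdot\nabla_yF+\sL^{k_0}[F(x+\cdot,y+\cdot)](0)\nonumber\\
&\quad+\sL^{k_1}[F(\cdot,y)](x)+\sL^{k_2}[F(x,\cdot)](y),
\end{align}
where $k_0=\sigma_x\wedge\sigma_y$, $k_1=(\sigma_x-\sigma_y)^+$ and $k_2=(\sigma_y-\sigma_x)^+$. By mollification, Dynkin's formula holds for every $F\in C_b^{3/2}$. Applying it to a bump function gives
\begin{align}\label{max}
\mP\Big(\sup_{s\leq t}|X_s-X_0|\geq R\Big)\leq Ct/R.
\end{align}
We use three standard facts.
\begin{enumerate}
\item[(A1)] A c\`adl\`ag solution of the martingale problem for $\sL$ on $C_c^2$ can be realized as a weak solution of \eqref{sde}. Likewise, a solution of the martingale problem for $\sG$ can be realized as a pair of solutions driven by the same $N$ \cite[Theorem 2.3]{Ku2}.
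\item[(A2)] These martingale problems have solutions if the operator maps $C_c^2$ into continuous functions \cite[Theorem 4.5.4]{EK}. By \eqref{max} and Aldous' criterion, solutions with bounded starting points and uniformly bounded coefficients form a tight family.
\item[(A3)] Weak existence and pathwise uniqueness imply strong existence \cite{Ku1}.
\end{enumerate}

\subsection{Krylov estimates}
Let $X$ be any solution starting at $x_0$. For $\lambda\geq1$ put
$$
\mu(A):=\mE\int_0^\infty\e^{-\lambda t}1_A(X_t)\dif t,\quad\mu_\eps:=P_\eps*\mu,\quad S(y):=\int_0^\infty\e^{-\lambda t}P_t(y-x_0)\dif t.
$$
Dynkin's formula gives $\mu(\lambda f-\sL f)=f(x_0)$ for $f\in C_b^2$.

Let $Z_y$ be the heat kernel of $\sL^{\sigma_y}$ and put $p_t^y(x):=Z_y(t,x-y+tb(y))$, so that $\partial_tp^y_t=\sL_yp^y_t$. We need the following bounds from \cite[Theorem 1.1]{CK} and \cite[Lemma 2.3, Theorem 2.4]{CZ}, collected in \cite[Lemma 2.2]{X}. For all $t>0$,
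\begin{gather*}
cP_t(x-y)\leq p_t^y(x)\leq CP_t(x-y),\\
|\nabla p_t^y(x)|+\int|\delta_{p_t^y}(x;z)|\nu(\dif z)\leq C(t+|x-y|)^{-d-1}.
\end{gather*}
They concern operators with constant coefficients and require no regularity of $\sigma$.

\begin{lemma}
Write $\rho:=\eps+|x-y|$. With $C$ independent of $\lambda$ and $\eps$,
\begin{align}\label{levi}
\mu_\eps(y)\leq C(P_\eps*S)(y)+C\int\frac{\|\sigma_x-\sigma_y\|_\infty+|b(x)-b(y)|}{\rho^d(1+\lambda\rho)}\mu(\dif x).
\end{align}
Moreover, $\mu(B(y,r))\leq Cr^s$ for all $y$ and $r$, where $C$ and $s\in(0,1)$ do not depend on $\lambda$ or on the regularity of $\sigma$.
\end{lemma}

\begin{proof}
The function $f:=\int_0^\infty\e^{-\lambda t}p^y_{t+\eps}\dif t$ lies in $C_b^2$ and satisfies $(\lambda-\sL_y)f=p^y_\eps$. Hence
$$
\mu(p_\eps^y)=f(x_0)+\mu\big((\sL-\sL_y)f\big).
$$
The kernel bounds, together with $\int_0^\infty\e^{-\lambda t}(t+\rho)^{-d-1}\dif t\leq C\rho^{-d}(1+\lambda\rho)^{-1}$, give \eqref{levi}.

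Next write $B_r=B(y,r)$. Let $0\leq\varphi\leq1$ be the rescaling of a fixed non-zero bump function, supported in $B_{3r}\setminus B_{2r}$. Then $\sL\varphi\geq c/r$ on $B_r$, $\sL\varphi\geq-C/r$ on $B_{4r}\setminus B_r$, and $\sL\varphi\geq0$ elsewhere. Also $\mu(\sL\varphi)\leq\lambda\mu(\varphi)\leq1$. Therefore
$$
(c+C)\mu(B_r)\leq C\mu(B_{4r})+r.
$$
Choose $s\in(0,1)$ with $4^sC<c+C$ and iterate, using $\mu(\mR^d)\leq1$.
\end{proof}

\begin{proposition}\label{kry}
The following hold for $\lambda$ large enough.
\begin{enumerate}[(i)]
\item If $\|\sigma_x-\sigma_y\|_\infty\leq C|x-y|^\beta$ with $\beta>0$, then $\sup_w\mu(h(\cdot+w))<\infty$ for every $h\in\mK$.
\item Under {\rm(S)}, $\mu(A)\leq C|A|^{1/d}$ for all Borel sets $A$. The same $\lambda$ and $C$ work for all the mollified intensities $\sigma*\eta_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume $\beta\leq\frac12$. Letting $\eps\to0$ in \eqref{levi} gives $\mu\leq CS+k*\mu$ as measures, where $k(w)=C|w|^{\beta-d}(1+\lambda|w|)^{-1}$. For large $\lambda$ we have $\|k\|_1=C\lambda^{-\beta}\leq\frac12$. Iteration then gives $\mu\leq C\sum_{n\geq0}k^{*n}*S$. The claim follows because $S(x_0+y)\leq C\Gamma(y)$ for $|y|\leq1$ and $S(x_0+y)\leq C|y|^{-d-1}$ for $|y|>1$.

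(ii) Put $d'=d/(d-1)$ and equip $L^{d',\infty}$ with the norm
$$
[f]:=\sup_{0<|A|<\infty}|A|^{-1/d}\int_A|f|.
$$
Since $S(y)\leq C|y-x_0|^{1-d}$, we have $[P_\eps*S]\leq C$. The bound on balls gives $\|\mu_\eps\|_\infty\leq C\eps^{s-d}$. So we have the a priori estimate
\begin{align}\label{apr}
[\mu_\eps]\leq\|\mu_\eps\|_1^{1/d'}\|\mu_\eps\|_\infty^{1/d}\leq C\eps^{-\gamma'},\qquad\gamma':=1-s/d.
\end{align}
Fix $\gamma\in(\gamma',1)$. Write $g\leq g_1+K$, where $K$ is a constant and $g_1\geq0$ has small $L^d$ norm, to be chosen below. Let $\cM$ be the centered maximal operator and $g^*:=\cM g_1$. Let $g_i^*(x)$ be the supremum of the averages of $g_1$ over the balls $B(x,\delta)$ with $\delta\geq2^{-i}\eps$.

Apply Poincar\'e's inequality on the balls of radii $2^{-i}\rho$, $i\geq-1$, around $x$ and around $y$. This gives, for \emph{all} $x,y$,
\begin{align}\label{poin}
\|\sigma_x-\sigma_y\|_\infty\leq C\rho\Big(K+g^*(y)+\sum_{i\geq0}2^{-i}g_i^*(x)\Big).
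\end{align}
Indeed, if the right side is finite, the averages of $\sigma(\cdot,z)$ converge at $x$ and at $y$, and by precise representation they converge to its values there. The left side of \eqref{poin} is bounded, so we may raise the right side to the power $\gamma$, term by term.

If $|x'-x|\leq2^{-i}\eps$, then $g_i^*(x)\leq2^dg^*(x')$ and $|x'-y|\leq\rho$. Averaging over these $x'$ shows that
$$
\int g_i^*(x)^\gamma\rho^{\gamma-d}\mu(\dif x)\leq CI_\gamma\big((g^*)^\gamma\mu_{2^{-i}\eps}\big)(y),
$$
where $I_\gamma$ is convolution with $|\cdot|^{\gamma-d}$. Treat the other terms of \eqref{levi} by the same averaging, with $i=0$. We get
$$
\mu_\eps\leq CP_\eps*S+k*\mu_\eps+C(g^*)^\gamma I_\gamma\mu_\eps+C\sum_{i\geq0}2^{-i\gamma}I_\gamma\big((g^*)^\gamma\mu_{2^{-i}\eps}\big),
$$
where
$$
k(w)=C\,\frac{K^\gamma|w|^\gamma+|w|^{1/2}}{|w|^d(1+\lambda|w|)},\qquad\|k\|_1\leq C\big(K^\gamma\lambda^{-\gamma}+\lambda^{-1/2}\big).
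$$
Consider the operators $f\mapsto(g^*)^\gamma I_\gamma f$ and $f\mapsto I_\gamma((g^*)^\gamma f)$. By the H\"older, Hardy--Littlewood--Sobolev and maximal inequalities, their norms on $L^p$ are at most $C_p\|g_1\|_d^\gamma$ whenever $\gamma/d<1/p<1-\gamma/d$. This open range contains $p=d'$, so by interpolation the same bound holds on $L^{d',\infty}$. Choosing first $g_1$ and then $\lambda$, we obtain
$$
[\mu_\eps]\leq C+\vartheta\sum_{i\geq0}2^{-i\gamma}[\mu_{2^{-i}\eps}],\qquad\text{with }\ \vartheta\sum_{i\geq0}2^{-i(\gamma-\gamma')}\leq\frac12.
$$
For fixed $\eps$, the number $Q:=\sup_{l\geq0}2^{-l\gamma'}[\mu_{2^{-l}\eps}]$ is finite by \eqref{apr}. The last inequality gives $Q\leq C+Q/2$, so $[\mu_\eps]\leq2C$. Letting $\eps\to0$ proves the claim for open sets, and hence for Borel sets. Mollification increases neither $\|g_1\|_d$ nor $K$, which gives the last assertion.
\end{proof}

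\subsection{Zvonkin's transformation and a uniqueness criterion}

\begin{proposition}\label{crit}
Assume \eqref{H} with an Osgood modulus. Let $X,Y$ be solutions driven by the same $N$, with the same starting point, such that
\begin{align}\label{occ}
\sup_w\mE\int_0^t\big(h(X_s+w)+h(Y_s+w)\big)\dif s<\infty\qquad\text{for all }t>0.
\end{align}
Then $X=Y$ almost surely.
\end{proposition}

\begin{proof}
Assume \eqref{wlog}, and take $u,\Phi,H$ from Theorem \ref{corr}. Let $\chi:\mR^d\to[0,1]$ be smooth, with $\chi(0)=0$ and $\chi=1$ outside the unit ball. For $0<R\leq\frac12$ put
$$
\chi_R:=\chi(\cdot/R),\qquad F(x,y):=\chi_R\big(\Phi(x)-\Phi(y)\big).
$$
Write $W=\Phi(x)-\Phi(y)$ and $r=|x-y|$, so that $r/2\leq|W|\leq3r/2$. We claim that
\begin{align}\label{key}
\sG F(x,y)\leq\frac CR\,\omega(r)\big(H(x)+H(y)\big)1_{\{0<r\leq2R\}}.
\end{align}
If $r=0$, then $\sG F=0$. If $|W|\geq R$, then $F$ attains its maximum at $(x,y)$, so $\sG F\leq0$. It remains to consider $0<r\leq2R$.

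For the jumps made by $X$ alone, Taylor's formula gives
$$
|\delta_{F(\cdot,y)}(x;z)|\leq C\big(1\wedge|z|^2R^{-2}\big)+CR^{-1}\big(1\wedge|z|^{3/2}\big),
$$
and the same holds for $Y$. By \eqref{star}, the last two terms of \eqref{G} are at most $C\|\sigma_x-\sigma_y\|_*/R$.

A common jump $z$ changes $W$ by
$$
D_z:=u(x+z)-u(x)-u(y+z)+u(y).
$$
Since $\nabla u\in C_b^{1/2}$, we have $|D_z|\leq C\min\{r(1\wedge|z|^{1/2}),\,r^{1/2}|z|\}$. Hence $\int|D_z|^2\nu(\dif z)\leq Cr^2\log(\e/r)$. Expanding $\chi_R$ to first order, we find that the first three terms of \eqref{G} add up to
$$
\nabla\chi_R(W)\cdot\big(\sL\Phi(x)-\sL\Phi(y)-\sL^{k_1}u(x)+\sL^{k_2}u(y)\big)+O\big(R^{-2}r^2\log(\e/r)\big).
$$
Here $|\sL^{k_1}u|+|\sL^{k_2}u|\leq C\|\sigma_x-\sigma_y\|_*$ by \eqref{star}. Now \eqref{key} follows from \eqref{H}, \eqref{wlog} and \eqref{rem}.

Put $r_s:=|X_s-Y_s|$. Dynkin's formula with $R=2^{-n-1}$ gives
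$$
\mP(r_t\geq2^{-n})\leq C2^n\,\mE\int_0^t\omega(r_s)\big(H(X_s)+H(Y_s)\big)1_{\{0<r_s\leq2^{-n}\}}\dif s.
$$
Let $\omega_n:=\omega(2^{-n})$ and $c_n:=2^{-n}(\omega_n^{-1}-\omega_{n-1}^{-1})\geq0$ for $n\geq1$. By telescoping,
$$
\sum_{n\geq1:\ 2^{-n}\geq r}2^nc_n\leq\frac1{\omega(r)}.
$$
Together with \eqref{occ}, this yields
$$
\sum_{n\geq1}c_n\mP(r_t\geq2^{-n})\leq C\,\mE\int_0^t\big(H(X_s)+H(Y_s)\big)\dif s<\infty.
$$
On the other hand, Osgood's condition gives
$$
\sum_{n=1}^lc_n\geq\frac12\sum_{n=1}^l\frac{2^{-n}}{\omega_n}-\frac1{2\omega_0}\longrightarrow\infty.
$$
Since $\mP(r_t\geq2^{-n})$ increases to $\mP(r_t>0)$, this limit is zero. Right continuity finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
By (A3), it suffices to prove pathwise uniqueness and weak existence.

Under (O), condition \eqref{occ} is trivial with constant $h$. Under (K), it is Proposition \ref{kry}(i). In both cases $\sL f$ is continuous for $f\in C_c^2$, so (A1) and (A2) give a weak solution.

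Assume (S). Letting $\eps\to0$ in \eqref{poin} gives
$$
\|\sigma_x-\sigma_y\|_\infty\leq C|x-y|\big(K+g^*(x)+g^*(y)\big).
$$
By \eqref{log}, condition \eqref{H} holds with $\omega(r)=r\log(\e/r)$ and $h=C+Cg^*/\log(\e+g^*)$. Proposition \ref{kry}(ii) and H\"older's inequality give, for every solution and every $w$,
\begin{align*}
\mu(h(\cdot+w))&\leq C+C\sum_{n\geq1}\frac{2^n}n\,|\{g^*>2^n\}|^{1/d}\\
&\leq C+C\Big(\sum_{n\geq1}n^{-d'}\Big)^{1/d'}\|g^*\|_d<\infty.
\end{align*}
Thus \eqref{occ} holds, and pathwise uniqueness follows.

For existence, let $X^n$ be a weak solution with the continuous intensity $\sigma*\eta_n$. Denote its generator by $\sL^{(n)}$ and its occupation measure by $\mu^n$. A subsequence converges in law to a process $X$, with occupation measure $\mu$. All of the measures $\mu^n$ and $\mu$ have mass at most $1$ and satisfy the same bound $C|A|^{1/d}$.

For $f\in C_c^2$, the continuous functions $\sL^{(l)}f$ converge to $\sL f$ almost everywhere. They are uniformly bounded and vanish at infinity uniformly in $l$. Consequently
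$$
\sup_n\,(\mu+\mu^n)\big(|\sL^{(l)}f-\sL f|\big)\longrightarrow0\qquad(l\to\infty).
$$
In the martingale identity for $X^n$, replace $\sL^{(n)}f$ by $\sL^{(l)}f$. Let $n\to\infty$ and then $l\to\infty$. We find that $X$ solves the martingale problem for $\sL$, and (A1) applies. \qed

\section{Sharpness of the conditions}

\subsection{Preliminaries}
From now on $b=0$ and $Z:=X-Y$. For $F(x,y)=V(x-y)$, formula \eqref{G} becomes
\begin{align}\label{GV}
\sG V(x,y)=\frac12\int\delta_V(x-y;z)\,|\sigma(x,z)-\sigma(y,z)|\,\nu(\dif z).
\end{align}
As in \cite{BBC}, we obtain distinct solutions as limits of pairs that separate.

\begin{lemma}\label{lim}
Let $\sigma$ be H\"older continuous in $x$, uniformly in $z$. Suppose there are $T,\eps>0$ such that $\mP(\sup_{t\leq T}|Z_t|\geq\eps)\geq\frac12$ for every pair driven by the same $N$ with $X_0=0$ and $Y_0=y\neq0$. Then pathwise uniqueness fails at $0$.
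\end{lemma}

\begin{proof}
By (A1) and (A2), such pairs exist, and their laws are tight as $y\to0$. Since $\sG F$ is continuous, any limit solves the martingale problem for $\sG$ from $(0,0)$. It has no fixed jump times, so the inequality passes to the limit. Apply (A1).
\end{proof}

\begin{lemma}\label{reg}
Let $w_n\equiv1$ or $w_n=n+1$, and suppose that $\sum_nw_n2^{-n}/\omega(2^{-n})<\infty$. For every integer $m\geq4$ there are numbers $\ell_n>0$, $n\geq0$, such that
$$
\ell_0\leq1,\quad\ell_n\leq\ell_{n+1}\leq2^{1/m}\ell_n,\quad4\ell_n\leq2^n\omega(2^{-n}),\quad\sum_nw_n/\ell_n<\infty.
$$
\end{lemma}

\begin{proof}
Take $\ell_n=c\min_{0\leq k\leq n}2^{(n-k)/m}2^k\omega(2^{-k})$ with $c$ small. The first three properties hold because $2^k\omega(2^{-k})$ is non-decreasing. For the last, bound $1/\ell_n$ by a sum over $k\leq n$ and exchange the summations.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
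\emph{Step 1: a family of intensities.} Let $m\geq4$ be an integer, and put $q:=1/m$ and $\rho_n:=2^{-n-m}$. Let $\ell_n:\mR^d\to(0,\infty)$ be Lipschitz functions such that
\begin{align}\label{slope}
\ell_0\leq1,\qquad\ell_n\leq\ell_{n+1}\leq2^q\ell_n,\qquad|\nabla\log\ell_n|\leq3/\rho_n.
\end{align}
Divide the shell $S_n:=\{2^{-n-1}<|z|\leq2^{-n}\}$ into $2d$ concentric shells $S_{n,i}$ of equal thickness. Let $\theta_1,\dots,\theta_{2d}$ be the functions $\cos x_l$ and $\sin x_l$, $1\leq l\leq d$. Define
$$
\sigma(x,z):=2+\rho_n\ell_n(x)\theta_i(x/\rho_n)\qquad\text{for }z\in S_{n,i},\ n\geq0,
$$
and $\sigma:=2$ for all other $z$. Then $1\leq\sigma\leq3$, and $\sigma$ is even in $z$. For $z\in S_n$,
\begin{align}\label{sig}
|\nabla_x\sigma(x,z)|\leq4\ell_n(x),\qquad|\sigma(x,z)-\sigma(y,z)|\leq4\|\ell_n\|_\infty(\rho_n\wedge|x-y|).
\end{align}
Since $\ell_n\leq\rho_n^{-q}$, the function $\sigma$ is $(1-q)$-H\"older in $x$.

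\emph{Step 2: a Lyapunov function.} Let $V(w):=|w|^{-q}$, $w=x-y$ and $r=|w|>0$. We claim that, for every large $m$, there is $c_m>0$ such that
\begin{align}\label{lya}
\sG V\leq-c_m\ell_n(x)V(w)\ \text{ if }r\leq\rho_n,\qquad\sG V\leq C_m\ \text{ for all }r>0.
\end{align}
In this step $c$ and $C$ do not depend on $m$.

If $|z|\geq2r$, then $\delta_V(w;z)\leq0$. Moreover,
\begin{align}\label{loss}
\int_{|z|\leq2r}\delta_V(w;z)^+\nu(\dif z)\leq Cq\,V(w)/r.
\end{align}
To see this, scale to $r=1$. For $|z|\leq\frac12$, use $|\nabla^2V|\leq Cq$ on $\{\frac12\leq|w|\leq\frac32\}$. For $\frac12<|z|\leq2$, use $V(w\pm z)-1\leq2q|w\pm z|^{-1/2}$, which is integrable. In particular, $\sG V\leq C_m$ for $r>\rho_0$.

Since $\ell_n$ increases with $n$, it remains to treat $\rho_{n+1}<r\leq\rho_n$. Here $\e^{-3}\leq\ell_n(y)/\ell_n(x)\leq\e^3$ by \eqref{slope}. A point with $0<|z|\leq2r$ lies in some $S_k$ with $k\geq n+m-1$, and $\rho_k\ell_k$ decreases with $k$. For such $z$ we therefore have $|\sigma(x,z)-\sigma(y,z)|\leq C2^{-m}r\ell_n(x)$. By \eqref{loss}, these jumps contribute at most $Cq2^{-m}\ell_n(x)V(w)$ to \eqref{GV}.

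For $z\in S_n$ we have $|w\pm z|\geq(2^{m-1}-1)r\geq2^{m/2}r$, so $\delta_V(w;z)\leq-\frac12V(w)$. Choose $l$ with $|w_l|\geq r/\sqrt d$. Then
$$
\big|\ell_n(x)\e^{\mathrm ix_l/\rho_n}-\ell_n(y)\e^{\mathrm iy_l/\rho_n}\big|\geq\sqrt{\ell_n(x)\ell_n(y)}\,\big|\e^{\mathrm iw_l/\rho_n}-1\big|\geq c\ell_n(x).
$$
Since $\nu(S_{n,i})\geq c2^n$, it follows that $\int_{S_n}|\sigma_x-\sigma_y|\dif\nu\geq c2^{-m}\ell_n(x)$. Altogether,
$$
\sG V\leq-(c-Cq)2^{-m}\ell_n(x)V(w).
$$
This proves \eqref{lya} for large $m$. Fix such an $m$, in case (ii) also with $1-q\geq\beta$.

\emph{Step 3: separation.} Suppose there are $s_n\downarrow0$ and $R_n\in(0,\infty]$ such that
\begin{align}\label{sep}
\sum_n\frac{s_n}{R_n}<\infty,\qquad c_m\ell_n(x)(s_n-s_{n+1})\geq1\quad\text{for }|x|\leq R_n\text{ and all large }n.
\end{align}
We verify the hypothesis of Lemma \ref{lim}. Put $T:=s_{n_0}$ with $n_0$ large. Let $\tau$ be the infimum of the times $t$ such that $t\in(s_{n+1},s_n]$ and $|X_t|>R_n$ for some $n\geq n_0$. By \eqref{max}, we can choose $n_0$, independently of $Y_0$, so that $\mP(\tau\leq T)\leq\frac14$.

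Define $f$ on $[0,T]$ by $f(0)=0$ and $f(s_n)=4^{-nq}$, with $\log f$ affine on each $[s_{n+1},s_n]$. On this interval $f'\leq f/(s_n-s_{n+1})$. For $|x|\leq R_n$, \eqref{lya} and \eqref{sep} show that $f'V+f\sG V$ is non-positive if $r\leq\rho_n$, and at most $f'\rho_n^{-q}+C$ otherwise. The integral of this last bound over $[0,T]$ is at most $\sum_n\rho_n^{-q}4^{-nq}+CT<\infty$.

To apply Dynkin's formula, choose a radially non-increasing $V_\delta\in C_b^2$ with $V_\delta\leq V$ and $V_\delta=V$ on $\{|w|\geq\delta\}$. Before $\tau_\delta:=\inf\{t:|Z_t|\leq\delta\}$ we have $\sG V_\delta\leq\sG V\leq C$. Hence
$$
\mP(\tau_\delta\leq T)\leq\delta^q\big(V(Z_0)+CT\big)\longrightarrow0\qquad(\delta\to0).
$$
Apply Dynkin's formula to $f(t)V_\delta(Z_t)$ up to time $T\wedge\tau\wedge\tau_\delta$, and let $\delta\to0$. Since $f(0)=0$, we obtain
$$
f(T)\,\mE\big[|Z_T|^{-q};\,\tau>T\big]\leq C,
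$$
with $C$ independent of $Z_0\neq0$. Thus $\mP(|Z_T|<\eps)\leq\frac14+C\eps^q/f(T)\leq\frac12$ for small $\eps$, and Lemma \ref{lim} applies.

\emph{Step 4: the two examples.} For (i), take the constants $\ell_n$ of Lemma \ref{reg} with $w_n\equiv1$. Then $4\ell_n\leq\omega(\rho_n)/\rho_n$, so \eqref{sig} and concavity give $\|\sigma_x-\sigma_y\|_\infty\leq\omega(|x-y|)$. Condition \eqref{sep} holds with $R_n=\infty$ and $s_n=c_m^{-1}\sum_{k\geq n}1/\ell_k$.

For (ii), choose $\gamma\in(0,1]$ with $p(1+\gamma)<d$, and set
$$
s_n:=2^{-nq/2},\qquad\ell_n(x):=\e^{-|x|}(|x|+s_n)^{-1-\gamma},\qquad R_n:=s_n^{1-\gamma/4}.
$$
Then \eqref{slope} holds, and $|\nabla_x\sigma|\leq4\e^{-|x|}|x|^{-1-\gamma}\in L^p$ by \eqref{sig}. For $|x|\leq R_n$ we have $\ell_n(x)\geq cs_n^{-1-\gamma/2}$, which gives \eqref{sep}. \qed

\subsection{Proof of Theorem \ref{main3}}
Put $A_t:=\int_0^t|a(X_s)-a(Y_s)|\dif s$. By \eqref{GV}, $\exp(\mathrm i\xi\cdot Z_t+c_d|\xi|A_t)$ is a local martingale for every $\xi$, where $c_d|\xi|$ is the characteristic exponent of $\nu$. The usual time-change argument (cf.\ \cite{Ka}) gives, on an extension of the probability space,
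$$
Z_t=Z_0+L_{A_t},
$$
where $L$ is a Cauchy process with L\'evy measure $\nu$. In the same way, conditionally on $\sF_t$, the process $X_{t+\cdot}-X_t$ is a Cauchy process run at speed $a(X)$.

\emph{Sufficiency.} We follow the time-change method for one-dimensional equations; cf.\ \cite{Za}. Let $Z_0=0$, $\psi(w):=1/\omega(|w|\wedge1)$ and $\psi_n:=\psi\wedge n$. Since
$$
\int_0^{A_t}\psi_n(L_s)\dif s=\int_0^t\psi_n(Z_s)\dif A_s\leq Ct,
$$
we have $\int_0^{A_t}\psi(L_s)\dif s\leq Ct$.

Fix $\eps>0$ and put $I_n:=\int_0^\eps\psi_n(L_s)\dif s$. The density of $\int_0^\eps\mP(L_s\in\cdot)\dif s$ is at least $c_\eps\Gamma$ on the unit ball, so $\mE I_n\to\infty$ by \eqref{model}. Both $\psi_n$ and the Cauchy density are radially non-increasing, so $\mE\psi_n(w+L_s)\leq\mE\psi_n(L_s)$ for all $w$. The Markov property then gives $\mE I_n^2\leq2(\mE I_n)^2$. By the Paley--Zygmund inequality, $\int_0^\eps\psi(L_s)\dif s=\infty$ with probability at least $\frac18$. By Blumenthal's law, this holds almost surely for all $\eps>0$. Hence $A\equiv0$ and $Z\equiv0$.

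\emph{Necessity.} Suppose that \eqref{model} fails. Apply Lemma \ref{reg} with $w_n\equiv1$ if $d\geq2$, and with $w_n=n+1$ if $d=1$. The integer $m$ will be chosen large in terms of $d$.

Put $\Lambda_n:=2^{-n}\ell_n$ and $n_j:=\min\{n:\ell_n\geq2^j\ell_0\}$ for $j\geq0$. Then $n_{j+1}-n_j\geq m$, and $2^j\leq\ell_n/\ell_0<2^{j+1}$ for $n_j\leq n<n_{j+1}$. Define
$$
a(x):=2+c_0\sum_{j\geq0}2^{j-n_j}\sum_{l=1}^d\sin(2^{n_j}x_l).
$$
Splitting the series at the index $j$ with $n_j\leq n<n_{j+1}$ gives
\begin{align}\label{up}
|a(x)-a(x-w)|\leq Cc_0\Lambda_n\qquad\text{for }|w|\leq2^{-n}.
\end{align}
So, for small $c_0$, we have $1\leq a\leq3$ and $a$ has modulus $\omega$. It is also H\"older continuous, because $\frac12\Lambda_n\leq\Lambda_{n+1}\leq2^{-1/2}\Lambda_n$.

Let $2^{-n-1}<|w|\leq2^{-n}$ with $n_j\leq n<n_{j+1}$, and put $t_n:=2^{-n_j}$. We claim that every cube $Q$ of side $2\pi t_n$, parallel to the axes, satisfies
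\begin{align}\label{low}
\frac1{|Q|}\int_Q|a(x)-a(x-w)|\dif x\geq c\Lambda_n.
\end{align}
Choose $l$ with $|w_l|\geq|w|/\sqrt d$, and average $a(x)-a(x-w)$ against $\exp(-\mathrm i2^{n_j}x_l)$ over $Q$. The terms in other coordinates and the terms of index greater than $j$ contribute zero. The term of index $j$ contributes at least $c_02^j|w|/(\pi\sqrt d)$ in absolute value. A term of index $i<j$ oscillates on $Q$ by at most $2\pi c_02^{i-m}|w|$, so these terms together contribute at most $2\pi c_02^{j-m}|w|$. For large $m$, this proves \eqref{low}.

Now let $Z_0\neq0$. Condition on $\sF_t$, and work on the event $\{2^{-n-1}<|Z_t|\leq2^{-n}\}$. Put $f(x):=|a(x)-a(x-Z_t)|\leq C\Lambda_n$. The process $X$ is a Cauchy process run at a speed in $[1,3]$. So \eqref{low}, for the cube centered at $X_t$, gives
$$
\mE\Big[\int_t^{t+t_n}f(X_s)\dif s\,\Big|\,\sF_t\Big]\geq ct_n\Lambda_n.
$$
For $\eta\in(0,\frac14)$, let $\mathcal E$ be the event that $|Z_s-Z_t|\leq\eta2^{-n}$ for all $s\in[t,t+t_n]$. Until $Z$ leaves this ball, its clock has speed at most $C\Lambda_n$. As in \eqref{max},
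$$
\mP(\mathcal E^c\,|\,\sF_t)\leq Ct_n\ell_n/\eta\leq C2^{j-n_j}/\eta\longrightarrow0\qquad(n\to\infty).
$$
On $\mathcal E$ we have $|Z_s|\leq2^{1-n}$ and, by \eqref{up},
$$
|a(X_s)-a(Y_s)|\geq f(X_s)-C\eta^{1/2}\Lambda_n.
$$
Fixing $\eta$ small, we conclude that for all large $n$,
$$
\mE\int_t^{t+t_n}1_{\{|Z_s|\leq2^{1-n}\}}\dif A_s\geq ct_n\Lambda_n\,\mP\big(2^{-n-1}<|Z_t|\leq2^{-n}\big).
$$
Integrate over $t\in[0,1]$, and use $A_2\leq4$ and the Cauchy Green function:
$$
c\Lambda_n\int_0^1\mP\big(2^{-n-1}<|Z_t|\leq2^{-n}\big)\dif t\leq\mE\int_0^41_{\{|Z_0+L_s|\leq2^{1-n}\}}\dif s\leq Cw_n2^{-n}.
$$
Points are polar for $L$, so $Z$ never vanishes. Summing over $n\geq n_*$, we obtain
$$
\int_0^1\mP\big(|Z_t|\leq2^{-n_*}\big)\dif t\leq C\sum_{n\geq n_*}\frac{w_n}{\ell_n}\leq\frac12
$$
for a large $n_*$ that does not depend on $Z_0$. Lemma \ref{lim} with $T=1$ finishes the proof. \qed

\end{document}
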